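\documentclass[12pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amssymb,bm,enumitem}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\xx}{\bm{x}}
\newcommand{\yy}{\bm{y}}
\newcommand{\zz}{\bm{z}}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\hd}{hd}
\DeclareMathOperator{\bd}{bd}

\title[Unicellular maps at $\beta=-1$]{A direct proof of the unicellular
$b$-conjecture at $\beta=-1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $b$-conjecture of Goulden and Jackson predicts that certain coefficients
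$h^\tau_{\mu,\nu}(\beta)$, defined through Jack polynomials, count rooted
bipartite maps with a weight recording their non-orientability. The cases
$\beta=0,1$ are classical. Do\l{}\k{e}ga proved that for maps with one face the
prediction also holds at $\beta=-1$, with any of La Croix's measures of
non-orientability.

We give a short proof of his theorem by evaluating both sides directly. The
defining sum of Jack polynomials has a termwise limit at $\beta=-1$, which is a
coefficient of the logarithm of a generating series of pairs of permutations.
The signed count of one-face maps obeys the root-edge recursion of orientable
maps. No polynomiality theorem, duality or marginal sum is needed. We then
recover the description of the top-degree coefficient and the case of genus at
most $2$, the latter for every measure of non-orientability.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Maps}
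A map is a connected graph drawn on a closed surface, orientable or not, which
it cuts into discs. Maps can be counted by deleting an edge and solving the
resulting recursion, or by encoding them algebraically and using symmetric
functions; see \cite{LZ}. The $b$-conjecture asks for these two methods to stay
compatible under a one-parameter deformation. This paper concerns a value of
the parameter at which both become elementary.

\subsection{Jack polynomials and the enumeration of bipartite maps}
All our maps are rooted and bipartite, with a black root vertex. A map has
\emph{type} $(\mu,\nu)$ if the partitions $\mu$ and $\nu$ list the degrees of
its black and white vertices. It has type $(\mu,\nu;\tau)$ if moreover $\tau$
lists the half-degrees of its faces. It is \emph{unicellular} if it has one face.

Let $J_\la$ be the Jack polynomial with parameter $\al=1+\beta$, and let $j_\la$
be its squared norm. Goulden and Jackson \cite{GJa} defined rational functions
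$h^\tau_{\mu,\nu}(\beta)$ by
\begin{equation}\label{eq:def}
\al\, t\frac{\partial}{\partial t}\log\sum_{\la}
\frac{J_\la(\xx)J_\la(\yy)J_\la(\zz)}{j_\la}\,t^{|\la|}
=\sum_{n\ge1}t^n\sum_{\mu,\nu,\tau\vdash n}
h^\tau_{\mu,\nu}(\beta)\,p_\mu(\xx)p_\nu(\yy)p_\tau(\zz).
\end{equation}
Their starting point was the following classical result.

\begin{theorem}[\cite{JV,GJb}]\label{thm:classical}
The number of orientable maps of type $(\mu,\nu;\tau)$ is $h^\tau_{\mu,\nu}(0)$.
The number of all maps of this type is $h^\tau_{\mu,\nu}(1)$.
\end{theorem}

\begin{conjecture}[$b$-conjecture, \cite{GJa}]
There is a statistic $\eta$ with nonnegative integer values, vanishing exactly
on orientable maps, such that $h^\tau_{\mu,\nu}(\beta)$ is the sum of
$\beta^{\eta(M)}$ over the maps $M$ of type $(\mu,\nu;\tau)$.
\end{conjecture}

\subsection{The $b$-conjecture and the main result}
La Croix \cite{LC} proposed a family of candidates for $\eta$, the
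\emph{measures of non-orientability} (Definition~\ref{def:eta}). Fix any one of
them. For $\mu,\nu\vdash n\geq1$ put
\[
H_{\mu,\nu}(\beta)=\sum_{M\text{ of type }(\mu,\nu;(n))}\beta^{\eta(M)},
\qquad d=n+1-\ell(\mu)-\ell(\nu).
\]
By Euler's formula, the maps in this sum have genus $d/2$. Let $o_{\mu,\nu}$ be
the number of orientable maps of type $(\mu,\nu)$ with any number of faces.
Our purpose is to give a simple proof of the main theorem of \cite{Dol}.

\begin{theorem}[Do\l{}\k{e}ga]\label{thm:main}
For every measure of non-orientability and all $\mu,\nu\vdash n\ge1$,
\[
h^{(n)}_{\mu,\nu}(\beta)=H_{\mu,\nu}(\beta)\qquad\text{for }\beta\in\{-1,0,1\}.
\]
At $\beta=-1$ the common value is $(-1)^d\,o_{\mu,\nu}$.
\end{theorem}

As in \cite{Dol}, the values $0$ and $1$ come from Theorem~\ref{thm:classical},
and the work lies in the value $-1$. The original proof reaches it through the
leading coefficient. It uses the polynomiality theorem of Do\l{}\k{e}ga and
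F\'eray \cite{DF}, a duality expansion due to La Croix, a formula for the sum
over all $\tau$, and a recursively built involution that twists several edges.
We use none of these, and replace them by two observations.

The first is that for $\tau=(n)$ each term of the sum over $\la$ is already
regular at $\al=0$, where $J_\la$ is a product of elementary symmetric
functions. Adding the limits gives the expansion of a logarithm
(Proposition~\ref{prop:jack}). The second is that, at $\beta=-1$, the two ways
of attaching a root handle cancel, and what remains of the root-edge recursion
is the recursion for orientable maps (Proposition~\ref{prop:maps}).

For completeness we also derive the other two results of \cite{Dol}. The proof
of Theorem~\ref{thm:main} does not depend on this part.

\begin{theorem}\label{thm:low}
For every measure of non-orientability and all $\mu,\nu\vdash n\ge 1$:
\begin{enumerate}[label=\textup{(\alph*)}]
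\item $h^{(n)}_{\mu,\nu}$ and $H_{\mu,\nu}$ are polynomials of degree at most
$d$. In both, the coefficient of $\beta^d$ is $o_{\mu,\nu}$, which is also the
number of unhandled maps of type $(\mu,\nu;(n))$.
\item If $\ell(\mu)+\ell(\nu)\ge n-3$, then
$h^{(n)}_{\mu,\nu}(\beta)=H_{\mu,\nu}(\beta)$ for all $\beta$.
\end{enumerate}
\end{theorem}

Unhandled maps are defined in Section~\ref{sec:deletion}. In \cite{Dol},
part~(b) is proved for the measures that come from a choice of orientations
of faces.

\subsection{Related work}
Burchardt \cite{Bur} obtained an equivalent top-degree theorem from the
structure constants of Jack characters. Ben Dali \cite[Section~6]{BD} gave
another proof, valid for constellations, which again relies on polynomiality
and duality. Chapuy and Do\l{}\k{e}ga \cite{CD} proved the $b$-conjecture for
sums in which two partitions and the length of the third are fixed. After a
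duality of maps this covers one face and all $\beta$, with a statistic defined
by a different deletion process. That theorem is much stronger, and its proof
rests on a difficult family of commutation relations.

Several ideas used here come from earlier work. The count of orientable maps by
root deletion, the pairing of handles, and the interpolation argument in low
genus all occur in \cite{Dol}; see also \cite{BJ,LC}, and \cite{CJS} for a
related bijection. Stanley's formula for $J_\la$ at $\al=0$ is the starting
point of \cite{DF}. The operator argument in Lemma~\ref{lem:poly} is a
condensed form of one by Kanunnikov, Promyslov and Vassilieva \cite{KPV}, and
the symmetry \eqref{eq:sym} goes back to La Croix \cite{LC}. Our contribution
is the direct evaluation of the two sides at $\beta=-1$, together with the
shorter treatment of genus $2$ in Section~\ref{sec:two}.

\subsection{Organization of the paper}
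Section~\ref{sec:prelim} collects standard facts. Section~\ref{sec:mon}
evaluates $H_{\mu,\nu}(-1)$. Section~\ref{sec:uni} evaluates
$h^{(n)}_{\mu,\nu}(-1)$ and proves Theorem~\ref{thm:main}.
Section~\ref{sec:low} proves Theorem~\ref{thm:low}, and Section~\ref{sec:end}
contains some remarks.

\section{Preliminaries}\label{sec:prelim}

\subsection{Partitions}
For a partition $\la$ we write $\ell(\la)$ for its length, $\la'$ for its
conjugate and $m_i(\la)$ for the multiplicity of $i$, and we put
$z_\la=\prod_i i^{m_i(\la)}m_i(\la)!$. The box $s=(i,j)$ of $\la$ has arm
$a(s)=\la_i-j$, leg $l(s)=\la'_j-i$ and content $c(s)=\al(j-1)-(i-1)$.

\subsection{Jack polynomials}
We follow \cite{St} and \cite[Section~VI.10]{Mac}. The $J_\la$ form an
orthogonal basis of the symmetric functions over $\QQ(\al)$ for the product
$\langle p_\mu,p_\nu\rangle=\delta_{\mu\nu}z_\mu\al^{\ell(\mu)}$, and their
coefficients are polynomials in $\al$ \cite{KS}. For $\la\vdash n\geq 1$ let
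$\theta_\la=[p_n]J_\la$. The main theorem needs three formulas of Stanley:
\begin{align}
j_\la&=\prod_{s\in\la}\bigl(\al a(s)+l(s)+1\bigr)\bigl(\al a(s)+l(s)+\al\bigr),
\label{eq:norm}\\
\theta_\la&=\prod_{s\in\la,\ s\neq(1,1)}c(s),\label{eq:theta}\\
J_\la\big|_{\al=0}&=\prod_j\la'_j!\;e_{\la'_j}.\label{eq:zero}
\end{align}
The first is \cite[Theorem~5.8]{St} and the third is
\cite[Proposition~7.6]{St}. The second is the coefficient of $N^1$ in
\cite[Theorem~5.4]{St}, which says that $J_\la$ becomes $\prod_s(N+c(s))$ when
all $p_k$ are set equal to $N$.

\subsection{Surfaces and maps}
We view a map as a ribbon graph, up to homeomorphism. A \emph{corner} is a
sector between consecutive half-edges at a vertex. The \emph{root} is an
oriented corner, and a rooted map has no nontrivial automorphism. The
\emph{tour} of a face is the cyclic list of its corners. The tour of the root
face starts at the root and follows its orientation; the first edge it runs
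along is the \emph{root edge}. We allow the edgeless map, which has one vertex,
one corner and one face, and is orientable.

We write $f(M)$ for the number of faces of $M$, and $d(M)$ for the number of
edges minus the number of vertices plus one. Thus $d(M)=d$ for maps of type
$(\mu,\nu)$.

An orientable map with labelled edges is encoded by the two permutations that
rotate the edges around the black and the white vertices
\cite[Chapter~1]{LZ}. Giving the root edge the label $1$, we see that
$(n-1)!\,o_{\mu,\nu}$ is the number of pairs in
$\mathfrak S_n\times\mathfrak S_n$ of cycle types $\mu,\nu$ that generate a
transitive group.

\section{Measures of non-orientability}\label{sec:mon}

\subsection{Root deletion}\label{sec:deletion}
Delete the root edge of a map $M$, and root what remains at the corner
containing the old root, with the same orientation. There are two cases.

\emph{The root edge is a bridge.} We obtain a map $M_1$ containing the old root,
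and a second component $M_2$. We root $M_2$ at the corner where the bridge
ended, oriented by the tour of $M$, and exchange its colours. Every ordered
pair $(M_1,M_2)$ arises from exactly one $M$. The quantities $f-1$ and $d$ are
additive, and $M$ is orientable if and only if both $M_1$ and $M_2$ are.

\emph{The root edge is not a bridge.} We obtain a map $M'$, with
$d(M')=d(M)-1$, and a white corner $c$ of $M'$ where the edge ended. Every pair
$(M',c)$ arises from exactly two maps, its \emph{extensions}, which differ by a
half-twist of the new ribbon.
\begin{itemize}
\item If $c$ lies in the root face, then in one extension the new edge splits
this face in two, and is called a \emph{border}. In the other the number of
faces is unchanged, and the edge is called \emph{twisted}.
\item If $c$ lies in another face, then in both extensions the new edge merges
the two faces, and is called a \emph{handle}.
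\end{itemize}
If $M'$ is not orientable, neither extension is. If $M'$ is orientable, exactly
one extension is, and its root edge is not twisted.

\begin{definition}[{\cite[Definition~4.1]{LC}}]\label{def:eta}
A \emph{measure of non-orientability} is a function $\eta$ on maps that
vanishes on the edgeless map and obeys the following rules. For a bridge,
$\eta(M)=\eta(M_1)+\eta(M_2)$. For a border, $\eta(M)=\eta(M')$. For a twisted
edge, $\eta(M)=\eta(M')+1$. The two extensions of $(M',c)$ by a handle receive
the values $\eta(M')$ and $\eta(M')+1$ in some order, and an orientable one
receives the smaller value.
\end{definition}

By induction, $\eta(M)$ is a nonnegative integer that vanishes exactly when $M$
is orientable. A map is \emph{unhandled} if no handle occurs when root deletion
is repeated, in all components, until no edge is left.

\subsection{The signed count of unicellular maps}

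\begin{proposition}\label{prop:maps}
We have $H_{\mu,\nu}(-1)=(-1)^d\,o_{\mu,\nu}$. The number of unhandled maps of
type $(\mu,\nu;(n))$ is $o_{\mu,\nu}$.
\end{proposition}

\begin{proof}
Consider a weight $w$ on maps such that
\begin{enumerate}[label=(\roman*)]
\item the edgeless map has weight $1$;
\item $w(M)=w(M_1)w(M_2)$ when the root edge is a bridge;
\item the weights of the two extensions of any pair $(M',c)$ add up to $w(M')$.
\end{enumerate}
Let $m(M)$ be the monomial with a factor $u^k$ if the root vertex has degree
$k$, a factor $p_k$ for every other black vertex of degree $k$, and a factor
$q_k$ for every white vertex of degree $k$. Put $F=\sum_M w(M)m(M)$. Let $F^*$
be obtained from $F$ by exchanging the variables $p$ and $q$, and then replacing
each $u^k$ by $q_{k+1}$. A white vertex of degree $k$ has $k$ corners, so root
deletion gives
\begin{equation}\label{eq:tutte}
F=1+uFF^*+u\sum_{k\ge1}k\,q_{k+1}\frac{\partial F}{\partial q_k}.
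\end{equation}
This determines $F$ by induction on the number of edges. Hence the total weight
of the maps of type $(\mu,\nu)$ is the same for all such $w$. It remains to check
(i)--(iii) for the following three weights, each set to $0$ on all other maps:
\begin{align*}
w_1(M)&=1&&\text{if $M$ is orientable},\\
w_2(M)&=(-1)^{\eta(M)+d(M)}&&\text{if $M$ is unicellular},\\
w_3(M)&=1&&\text{if $M$ is unicellular and unhandled}.
\end{align*}
Properties (i) and (ii), and property (iii) for $w_1$, are immediate from
Section~\ref{sec:deletion}. We check (iii) for $w_2$ and $w_3$.

Suppose that $M'$ is unicellular. The extension by a border has two faces and
weight $0$. The twisted extension has the same weight as $M'$, since both
$\eta$ and $d$ increase by one and no handle is added.

Suppose that $M'$ has several faces, so that its weight is $0$. If $c$ lies in
the root face, both extensions have several faces and weight $0$. Otherwise
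both root edges are handles. Then $w_3$ vanishes on both extensions, and the
two values of $w_2$ cancel.
\end{proof}

\section{The $b$-conjecture for unicellular maps at $\beta=-1$}\label{sec:uni}

Write the sum inside the logarithm in \eqref{eq:def} as $1+S$. Every monomial
of $S^2,S^3,\dots$ contains at least two power sums in $\zz$. So only $S$
contributes to the coefficient of $p_n(\zz)$, and
\begin{equation}\label{eq:one}
\sum_{\mu,\nu\vdash n}h^{(n)}_{\mu,\nu}(\beta)\,p_\mu(\xx)p_\nu(\yy)
=n\sum_{\la\vdash n}\frac{\al\,\theta_\la}{j_\la}\,J_\la(\xx)J_\la(\yy).
\end{equation}

\begin{proposition}\label{prop:jack}
The function $h^{(n)}_{\mu,\nu}$ has no pole at $\beta=-1$, and
$h^{(n)}_{\mu,\nu}(-1)=(-1)^d\,o_{\mu,\nu}$.
\end{proposition}

\begin{proof}
Fix $\la\vdash n$. Let $\rho=\la'$ list its column heights, and let
$\ell=\ell(\rho)$. As $\al\to0$, separating the first row from the other boxes
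in \eqref{eq:theta} gives
\[
\theta_\la\sim\al^{\ell-1}(\ell-1)!\cdot(-1)^{n-\ell}\prod_j(\rho_j-1)!.
\]
In \eqref{eq:norm}, the first factors tend to $\prod_j\rho_j!$. The second
factors of the boxes with positive leg tend to $\prod_j(\rho_j-1)!$. The
remaining $\ell$ boxes are the ends of the columns, and those in row $i$ have
arms $0,1,\dots,m_i(\rho)-1$. Thus
\[
j_\la\sim\prod_j\rho_j!\cdot\prod_j(\rho_j-1)!\cdot\al^{\ell}\prod_i m_i(\rho)!.
\]
So $\al\theta_\la/j_\la$ has a finite limit. Put $A_k=k!\,e_k(\xx)e_k(\yy)$. By
\eqref{eq:zero}, the right side of \eqref{eq:one} tends to
\begin{equation}\label{eq:log}
n\sum_{\rho\vdash n}(-1)^{n-\ell(\rho)}
\frac{(\ell(\rho)-1)!}{\prod_i m_i(\rho)!}\prod_jA_{\rho_j}
=(-1)^{n-1}\,n\,[t^n]\log\Bigl(1+\sum_{k\ge1}A_kt^k\Bigr).
\end{equation}
Write $p_\sigma$ for the power sum indexed by the cycle type of a permutation
$\sigma$. Since $k!\,e_k=\sum_{\sigma\in\mathfrak S_k}\sgn(\sigma)p_\sigma$,
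\[
A_k=\frac1{k!}\sum_{\sigma,\pi\in\mathfrak S_k}
\sgn(\sigma)\sgn(\pi)\,p_\sigma(\xx)p_\pi(\yy).
\]
The summand is multiplicative over the orbits of $\langle\sigma,\pi\rangle$. By
the exponential formula, taking the logarithm keeps exactly the transitive
pairs. There are $(n-1)!\,o_{\mu,\nu}$ of them with cycle types $\mu,\nu$, each
of sign $(-1)^{\ell(\mu)+\ell(\nu)}$. The coefficient of $p_\mu(\xx)p_\nu(\yy)$
in \eqref{eq:log} is therefore
\[
(-1)^{n-1}\,n\cdot\frac{(-1)^{\ell(\mu)+\ell(\nu)}(n-1)!\,o_{\mu,\nu}}{n!}
=(-1)^d\,o_{\mu,\nu}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\eta$ vanishes exactly on orientable maps, the cases $\beta=0,1$ are
Theorem~\ref{thm:classical}. The case $\beta=-1$ follows from
Propositions~\ref{prop:maps} and~\ref{prop:jack}.
\end{proof}

\section{Top degree and low genera}\label{sec:low}

\subsection{The top-degree coefficient}
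We need three more standard properties of Jack polynomials; see
\cite[Theorems~3.1 and~6.1]{St} and \cite[Section~VI.10]{Mac}. First, with
$\partial_i=\partial/\partial p_i$, the Laplace--Beltrami operator
\[
D=\frac\al2\sum_{i,j\geq1}ij\,p_{i+j}\partial_i\partial_j
+\frac12\sum_{i,j\geq1}(i+j)p_ip_j\partial_{i+j}
+\frac{\al-1}2\sum_{i\geq1}i(i-1)p_i\partial_i
\]
acts on $J_\la$ by the scalar $\sum_{s\in\la}c(s)$. Second, $p_1J_\la$ is a
linear combination of Jack polynomials whose diagrams are $\la$ with one box
added. Third, for $\la,\mu\vdash n$,
\begin{equation}\label{eq:dual}
[p_\mu]J^{(1/\al)}_{\la'}=(-\al)^{\ell(\mu)-n}\,[p_\mu]J^{(\al)}_\la .
\end{equation}

\begin{lemma}\label{lem:poly}
The function $h=h^{(n)}_{\mu,\nu}$ is a polynomial in $\beta$, and
\begin{equation}\label{eq:sym}
h(\beta)=(-1-\beta)^d\,h\Bigl(\frac{-\beta}{1+\beta}\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
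Define an operator $\Theta$ on symmetric functions without constant term by
$\Theta J_\la=\theta_\la J_\la$. It commutes with $D$. Adding a box $s$
multiplies $\theta_\la$ by $c(s)$ and adds $c(s)$ to the eigenvalue of $D$, so
$\Theta\,p_1=[D,p_1]\,\Theta$.

Let $R=\QQ[\al,\al^{-1}]$. Let $V$ be the $R$-module of those $g$ without
constant term for which $g$ and $\Theta g$ both lie in $R[p_1,p_2,\dots]$. It
contains $p_1$, and it is stable under $D$ and under multiplication by $p_1$.
Hence it is stable under $E=\al^{-1}[D,p_1]=\sum_i i\,p_{i+1}\partial_i$, and so
contains every $p_k$. By induction it is also stable under multiplication by
$p_{k+1}=[E,p_k]/k$. Thus $p_\nu\in V$.

By orthogonality,
\[
\sum_{\la\vdash n}\frac{J_\la(\xx)J_\la(\yy)}{j_\la}
=\sum_{\nu\vdash n}\frac{p_\nu(\xx)p_\nu(\yy)}{z_\nu\al^{\ell(\nu)}}.
\]
Applying $\Theta$ in $\xx$ and using \eqref{eq:one}, we get
$h=n\,\al^{1-\ell(\nu)}z_\nu^{-1}[p_\mu]\Theta p_\nu\in R$. By
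Proposition~\ref{prop:jack} there is no pole at $\al=0$, so $h$ is a polynomial.

Finally, replace $(\al,\la)$ by $(1/\al,\la')$ in \eqref{eq:one}. By
\eqref{eq:norm}, the norm is multiplied by $\al^{-2n}$. By \eqref{eq:dual}, the
coefficient of $p_\mu(\xx)p_\nu(\yy)$ is then multiplied by
$\al^{2n-2}(-\al)^{\ell(\mu)+\ell(\nu)+1-3n}=(-\al)^{-d}$. This is \eqref{eq:sym}.
\end{proof}

Let $\bd(M)$, $\tw(M)$ and $\hd(M)$ count the borders, twisted edges and
handles met in the complete root deletion of $M$. By Section~\ref{sec:deletion},
\begin{equation}\label{eq:count}
\bd+\tw+\hd=d(M),\qquad \bd-\hd=f(M)-1,\qquad \tw\le\eta\le\tw+\hd.
\end{equation}
In particular, $\tw+2\hd=d(M)$ for a unicellular map.

\begin{proof}[Proof of Theorem~\ref{thm:low}\textup{(a)}]
By \eqref{eq:sym}, $\beta^{-d}h(\beta)$ tends to $(-1)^dh(-1)=o_{\mu,\nu}$ as
$\beta\to\infty$. This proves the claim for $h$. A map of type $(\mu,\nu;(n))$
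has $\eta\le d-\hd$, and $\eta=d$ if it is unhandled. The claim for
$H_{\mu,\nu}$ now follows from Proposition~\ref{prop:maps}.
\end{proof}

\subsection{Unicellular maps with two handles}\label{sec:two}
To prove (b) in genus $2$ we need one further linear relation. We obtain it by
following the order of the corners in a tour.

Inserting a half-edge cuts a corner $c$ into two corners $c^-,c^+$, named in the
order of the old tour. In the following description, $r,r_1,r_2$ are roots and
capital letters are words of corners.
\begin{enumerate}[label=(T\arabic*)]
\item A border ending at $c$ cuts the root face $r\,A\,c\,B$ into the root face
$r^-c^+B$ and the face $r^+A\,c^-$.
\item A handle from the root face $r\,Y$ to a face $c\,C$ gives the root face
$r^-X\,r^+Y$. Here $X$ is $c^+C\,c^-$ in one extension and its reverse in the
other.
\item A bridge between maps with root faces $r_1A_1$ and $r_2A_2$ gives the root
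face $r_1^-r_2^+A_2\,r_2^-r_1^+A_1$. If the $i$th map is edgeless, $r_i^-$ and
$r_i^+$ are a single corner.
\end{enumerate}
Call a map \emph{one-handled} if $\hd=1$ and $\tw=0$. For such a map, $\eta$ is
$0$ if it is orientable and $1$ if it is not.

\begin{lemma}\label{lem:blocks}
One can choose two disjoint blocks $X,Y$ of consecutive corners in the tour of
each one-handled unicellular map, and two involutions $\sigma_X,\sigma_Y$ on
these maps, with the following properties. Both involutions change
orientability and preserve the underlying graph and the root vertex. On the
tour, $\sigma_X$ reverses the block $X$, $\sigma_Y$ reverses the block $Y$, and
nothing else changes.
\end{lemma}

\begin{proof}
Follow the root deletion of such a map $U$, always into the component
containing the handle, until we reach a map $Q$ whose root edge $e$ is that
handle. The root edge of a unicellular map is never a border. So only bridges
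are deleted on the way, and $Q$ is unicellular. The components split off have
$\eta=0$, so $U$ is orientable if and only if $Q$ is.

The map $P=Q\setminus e$ has two faces and $\tw=\hd=0$. It is therefore
orientable, and $d(P)=1$ by \eqref{eq:count}. Write the tour of $Q$ as
$r^-X\,r^+Y$, as in (T2). The map $Q$ is orientable exactly when the direction
of $X$ agrees with the orientation of $P$ given by its root. By (T3), adding
bridges cuts only roots, so $X$ and $Y$ remain blocks in the tour of $U$.

To define $\sigma_X$, attach $e$ in the other way and add the same bridges.
To define $\sigma_Y$, reverse the orientation of the root of $P$, attach $e$ at
the same two corners so that $X$ keeps its direction, and add the same bridges.
The rerooted map $P$ still has $f=2$ and $d=1$, hence $\tw=\hd=0$ by
\eqref{eq:count}. So in both cases the result is one-handled and decomposes in
the same way, and both operations are involutions. The first reverses $X$ and
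keeps the orientation of $P$. The second keeps $X$, and reverses both $Y$ and
the orientation of $P$. Each therefore changes orientability.
\end{proof}

\begin{lemma}\label{lem:twoface}
Consider pairs $(K,c)$, where $K$ is a one-handled map with two faces and $c$ is
a corner of its non-root face. There is an involution on these pairs that
changes the orientability of $K$ and preserves the underlying graph, the root
vertex and the vertex of $c$.
\end{lemma}

\begin{proof}
We use induction on the number of edges and distinguish cases according to the
root edge of $K$. The construction keeps each pair within its case.

If the root edge is the handle, replace $K$ by the other extension. The face
containing $c$ is not affected.

If it is a bridge, one component is unicellular, and the other has two faces
and contains $c$ in its non-root face. The component without the handle is
orientable. If the handle belongs to the unicellular component, apply
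$\sigma_X$ to it. Otherwise apply the induction hypothesis to the other one.

If it is a border, $K$ is obtained from a one-handled unicellular map $U$ and a
corner $c_2$, and $K$ is orientable if and only if $U$ is. By (T1), choosing $c$
amounts to choosing a corner $c_1$ of $U$ that is not later than $c_2$ in the
tour. Apply $\sigma_Y$ if $c_1$ and $c_2$ both lie in $X$, and $\sigma_X$
otherwise. The reversed block never contains both marked corners, so their
order is preserved. The condition that both lie in $X$ is preserved too, so
this is an involution.
\end{proof}

\begin{proposition}\label{prop:slope}
If $d=4$, then $H_{\mu,\nu}'(0)=2H_{\mu,\nu}(0)$.
\end{proposition}

\begin{proof}
Let $G_i$ be the sum of $\beta^{\eta(M)}m(M)$ over the unicellular maps with
$\tw=0$ and $\hd=i$, with $m(M)$ as in the proof of Proposition~\ref{prop:maps}.
The root edge of such a map is a bridge or a handle. So for $i\ge1$,
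\[
G_i=u\sum_{a+b=i}G_aG_b^*+(1+\beta)\,L_{i-1}.
\]
Here $L_{i-1}$ is a sum over pairs $(K,c)$, where $K$ has two faces, $\tw=0$ and
$\hd=i-1$, and $c$ is a white corner of its non-root face. The term of $(K,c)$
is $\beta^{\eta(K)}$ times the common monomial of its two extensions. By
Lemma~\ref{lem:twoface}, $1+\beta$ divides $L_1$. Induction on the number of
edges shows that $1+\beta$ divides $G_1$, and then that $(1+\beta)^2$ divides
$G_2$.

Now let $d=4$. The maps of type $(\mu,\nu;(n))$ with $\hd=2$ have $\tw=0$ and
$\eta\le2$. Their contribution to $H_{\mu,\nu}$ is thus a constant multiple of
$(1+\beta)^2$. All other maps of this type have $\eta\ge\tw=4-2\hd\geq 2$, and
contribute to neither $H_{\mu,\nu}(0)$ nor $H'_{\mu,\nu}(0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:low}\textup{(b)}]
The hypothesis says that $d\le4$. By part (a) and Theorem~\ref{thm:main}, the
polynomial $\Delta=h^{(n)}_{\mu,\nu}-H_{\mu,\nu}$ has degree less than $d$ and
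vanishes at $-1$, $0$ and $1$. So $\Delta=0$ if $d\le3$.

Let $d=4$. Differentiating \eqref{eq:sym} at $0$ gives $h'(0)=4h(0)-h'(0)$, that
is, $h'(0)=2h(0)$. By Proposition~\ref{prop:slope}, $\Delta'(0)=2\Delta(0)=0$.
Thus $\Delta$ has degree at most $3$ and four zeros counted with multiplicity,
so $\Delta=0$.
\end{proof}

\section{Concluding remarks}\label{sec:end}

\subsection{More than one face}
The hypothesis $\tau=(n)$ enters the evaluation of $h^\tau_{\mu,\nu}(-1)$ twice.
It removes the logarithm from \eqref{eq:def}, and it supplies the factor
$\theta_\la$, which makes the zero of $\al\theta_\la$ at $\al=0$ of the same
order as that of $j_\la$. For general $\tau$ the individual terms have poles,
and proving that they cancel is the main work of \cite{DF}.

\subsection{Higher genus}
We make no claim about Theorem~\ref{thm:low}(b) when $d\ge5$. In that range
\cite{CD} provides a suitable statistic, but the arguments above do not decide
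whether the measures of Definition~\ref{def:eta} work as well.

\end{document}
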